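# Optimal scaling of distributed ADMM: finite termination and sharp rates on every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best constraint scaling for the alternating direction method of multipliers (ADMM). For distributed strongly convex quadratic programs on any connected graph, the smallest convergence factor is zero: explicit edge weights make the ordinary iterations terminate after $2h$ exchanges, where $h$ is the radius of the graph. If the costs match a quadratic model only up to a condition number $\kappa$, the same weights reduce the error by $(\sqrt\kappa-1)/(\sqrt\kappa+1)$ every $2h$ iterations. For arbitrary linear constraints, we show that the best worst-case convergence time as $\kappa\to\infty$ is determined, constant included, by a semidefinite program. On a graph this time is $\sqrt{\kappa v}$, where $v$ is the largest variance of an embedding with edges of length at most one. This can improve on both the spectral-gap and the diameter rates by a power of the number $N$ of agents. In the same limit, optimally weighted ADMM is within a factor $\sqrt{8\ln N}$ of every linear-span method on every graph, and is exactly optimal on grids.

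## I. Introduction

Distributed averaging, state estimation and predictive control all require agents in a network to minimize a sum of local costs by exchanging messages with their neighbors. ADMM is a standard tool for this task [1], [2]. Its speed depends on a step-size, a relaxation parameter and the weights that scale the constraints along the edges.

Teixeira, Ghadimi, Shames, Sandberg and Johansson [3] asked which joint choice of these parameters minimizes the convergence factor. They optimized the step-size and the relaxation under the condition that the weighted degree of each agent is proportional to its Hessian, and then chose weights that improve the spectrum of the graph. Later work gives exact factors for quadratic costs with given weights [4], [5], spectral bounds for strongly convex costs [6], [7], and weights that optimize such a bound [8]. The optimal metric selection results of [9], [10] need a constraint matrix of full row rank, which distributed formulations generally lack. Recent papers learn the scaling online [11] or bound the rate of ADMM on hierarchical networks [12]. To our knowledge, the optimal value of the scaling problem has remained unknown. Outside ADMM, the benchmark guarantees are $O(\Delta\sqrt\kappa)$ and $O(\sqrt{\chi\kappa})$ communication rounds per digit of accuracy, where $\Delta$ is the diameter and $\chi$ is the condition number of a gossip matrix [13].

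This paper removes the degree condition and optimizes over all scalings. There are three main results.

1. For distributed quadratic programs the optimal factor is zero on every connected graph. The optimal weights keep an explicit accelerated rate when the costs are not quadratic (Theorem 3 and Corollary 1).
2. For general linear constraints, the optimal worst-case scaling solves a semidefinite program as $\kappa\to\infty$ (Theorem 1). For every finite $\kappa$, a quasi-convex program gives a scaling that is optimal up to a universal constant for an anchored form of ADMM (Theorem 2).
3. On a graph, the optimal convergence time is governed by an embedding variance and not by the spectral gap (Theorem 4). No linear-span method is much faster (Theorem 5).

Several ingredients come from elsewhere. Finite termination under exact interface conditions is known in domain decomposition [14], and our tree weights are the Hessians of dynamic programming. What we add is that one weight per edge suffices, as ADMM requires, together with a sharp contraction bound for non-quadratic costs. That bound uses an energy balance of the kind familiar from wave digital filters [15]. The graph parameter $v$ is a normalized reciprocal of Fiedler's absolute algebraic connectivity [16], whose embedding dual is due to [17], [18]. Reinforcing weights along a spanning tree is an idea of [19]. The lower bound in Theorem 5 adapts the chain constructions of [13], [20], [21].

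Section II describes the algorithm and states the problem. Section III treats general equality constraints, and Section IV treats networks. Section V works out examples, and Section VI concludes. Proofs are in the Appendix.

## II. Background

### A. Notation

We write $\mathcal R(A)$ for the range of $A$, $A^\dagger$ for its Moore–Penrose inverse, and $\|\cdot\|$ for the Euclidean and spectral norms. For $\kappa\ge1$, let
$$\omega=\sqrt\kappa+\frac1{\sqrt\kappa},\qquad \phi_\kappa=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}=\sqrt{\frac{\omega-2}{\omega+2}} .$$

Given a model Hessian $Q\succ0$, the class $\mathcal F(Q,\kappa)$ consists of the differentiable $f$ for which $f-\frac12\kappa^{-1/2}x^\top Qx$ and $\frac12\kappa^{1/2}x^\top Qx-f$ are convex. For $\kappa=1$ these are the quadratics with Hessian $Q$. The $\mu$-strongly convex, $L$-smooth functions form the class $\mathcal F(\sqrt{\mu L}\,I,L/\mu)$. If $f\in\mathcal F(I,\kappa)$, $\xi=x-x'$ and $g=\nabla f(x)-\nabla f(x')$, then [21, Theorem 2.1.12]
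$$\|\xi\|^2+\|g\|^2\le\omega\,\langle \xi,g\rangle. \tag{1}$$

The graph $\mathcal G(\mathcal V,\mathcal E)$ is connected, with $N\ge2$ nodes, neighbor sets $\mathcal N_i$, diameter $\Delta$ and radius $h$. Thus $\Delta\le 2h\le2\Delta$. For edge weights $w\ge0$, the Laplacian is $\mathcal L_w$ and its second smallest eigenvalue is $\lambda_2(\mathcal L_w)$.

### B. The ADMM method

Consider
$$\text{minimize } f(x)\quad\text{subject to } Ex+Fz=0, \tag{2}$$
with $x\in\mathbf R^n$, $p$ constraints and $f\in\mathcal F(Q,\kappa)$. The feasible $x$ form the subspace $\mathcal X=\{x: Ex\in\mathcal R(F)\}$, which we assume is neither $\{0\}$ nor $\mathbf R^n$. The minimizer is $x^\star$.

We scale the constraints by a matrix $R$ of full row rank and write $\bar E=RE$, $\bar F=RF$ and $W=R^\top R$. The step-size is absorbed into $W$. With relaxation parameter $\alpha\in(0,2]$, the iterations are
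$$\begin{aligned}
x^{k+1}&=\operatorname*{argmin}_x\ f(x)+\tfrac12\|\bar Ex+\bar Fz^k+u^k\|^2,\\
\gamma^{k+1}&=\alpha\bar Ex^{k+1}-(1-\alpha)\bar Fz^k,\\
z^{k+1}&\in\operatorname*{argmin}_z\ \|\gamma^{k+1}+\bar Fz+u^k\|^2,\\
u^{k+1}&=u^k+\gamma^{k+1}+\bar Fz^{k+1}.
\end{aligned}\tag{3}$$
We take $u^0\perp\mathcal R(\bar F)$, which holds in any case after one iteration.

We call $W$ *admissible* if $\{x:\bar Ex\in\mathcal R(\bar F)\}=\mathcal X$. Singular $W$ are allowed, so a redundant constraint may be switched off. The permitted scalings form a convex cone $\mathcal A$ of positive semidefinite matrices that contains an admissible one. A typical cone is given by a sparsity pattern.

The *convergence factor* and the *convergence time* are
$$\phi(W,\alpha)=\sup\ \limsup_{k\to\infty}\|x^k-x^\star\|^{1/k},\qquad T(W,\alpha)=\frac1{1-\phi(W,\alpha)},$$
where the supremum is over $f\in\mathcal F(Q,\kappa)$ and all initial points.

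**Problem 1.** Find the infimum $T^\star(\kappa)$ of $T(W,\alpha)$ over admissible $W\in\mathcal A$ and $\alpha\in(0,2]$, and find parameters that achieve it.

The case $\kappa=1$ is the question posed in [3]. Table I summarizes our answers for networks.

**Table I. Parameters for distributed ADMM.**

| Case | Edge weights | $\alpha$ | Result |
|---|---|---|---|
| $\kappa=1$ | subtree sums (12) | $2$ | exact after $2h$ exchanges |
| any $\kappa$ | subtree sums (12) | $2$ | $\phi\le\phi_\kappa^{1/(2h)}$ |
| $\kappa\to\infty$, common $\mu,L$ | solution of (13) | $2-\kappa^{-1/4}$ | $T\sim T^\star\sim\sqrt{\kappa v}$ |

### C. ADMM for distributed optimization

Agent $i$ holds $f_i\in\mathcal F(Q_i,\kappa)$ and a copy $x_i\in\mathbf R^{n_x}$ of the decision vector. The agents minimize $f(x)=\sum_if_i(x_i)$ subject to agreement, and $Q=\operatorname{diag}(Q_i)$. The supremum that defines $\phi$ is now over such separable $f$. As in [1], [3], there are two formulations.

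*1) Edge variables.* The constraints are $x_i=z_{\{i,j\}}$ for $j\in\mathcal N_i$. Each iteration uses one exchange between neighbors.

*2) Node variables.* The constraints are $x_i=z_j$ for $j\in\mathcal N_i\cup\{i\}$. Each iteration uses two exchanges.

In both cases $\mathcal A$ consists of the block-diagonal matrices with one block $W_{(i,j)}\succeq0$ per constraint. An edge with zero weights is not used.

## III. ADMM for equality-constrained problems

Three numbers describe a scaling. Let $P$ be the $Q$-orthogonal projector onto $\mathcal X$, let $\bar P=I-P$, and define
$$D=E^\top WE,\qquad x^\top Kx=\min_z\,(Ex+Fz)^\top W(Ex+Fz).$$
For admissible $W$, put
$$\beta_1=\max_{x\in\mathcal R(P)}\frac{x^\top Dx}{x^\top Qx},\qquad
\beta_2=\max_{x\in\mathcal R(\bar P)}\frac{x^\top Qx}{x^\top Kx},\qquad
\beta_3=\max_{x\in\mathcal R(\bar P)}\frac{x^\top Dx}{x^\top Kx},\tag{4}$$
and $\beta=\max\{\beta_1,\beta_2\}$. Multiplying $W$ by $\rho$ multiplies $\beta_1$ by $\rho$, divides $\beta_2$ by $\rho$, and leaves $\beta_3$ unchanged.

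Let $\Pi$ be the orthogonal projector onto $\mathcal R(\bar F)$ and let $J=2\Pi-I$. We use the Douglas–Rachford form of ADMM [22], with state $a^k=-\bar Fz^k-u^k$ and maps
$$x(a)=\operatorname*{argmin}_x\ f(x)+\tfrac12\|\bar Ex-a\|^2,\qquad \Phi(a)=J\big(2\bar E\,x(a)-a\big).$$

Changing variables to $Q^{1/2}x$ alters neither $a^k$ nor (4), so the next lemma takes $Q=I$. It uses the notation
$$E_1=\Pi\bar E,\quad E_2=(I-\Pi)\bar E,\quad G=E_1E_2^\dagger,\quad S=G-G^\top,\quad \mathcal Y=\mathcal R(\bar E)+\mathcal R(\bar F).$$
Since $K=E_2^\top E_2$, we have $\beta_1=\|E_1P\|^2$, $\beta_2=\|E_2^\dagger\|^2$ and $\beta_3=1+\|G\|^2=\|I+S\|^2$.

**Lemma 1.** *Let $Q=I$ and let $W$ be admissible. The iterations (3) are*
$$x^{k+1}=x(a^k),\qquad a^{k+1}=(1-\tfrac\alpha2)a^k+\tfrac\alpha2\Phi(a^k).\tag{5}$$
*The map $\Phi$ is nonexpansive and has a fixed point $a^\star\in a^0+\mathcal Y$ with $x(a^\star)=x^\star$. For $a\in a^\star+\mathcal Y$, put*
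$$e=a-a^\star,\quad r=\tfrac12(a-\Phi(a)),\quad \xi=x(a)-x^\star,\quad g=\nabla f(x(a))-\nabla f(x^\star).$$
*Then:*

*i) $r\in\mathcal Y$, $\ \langle e,r\rangle=\|r\|^2+\langle\xi,g\rangle$, and $\|\xi\|^2\le\omega\|e\|^2/4$.*

*ii) $e=(I+S)r+E_1P\xi+(E_2^\dagger)^\top g$.*

*iii) If $f(x)=\frac q2\|x\|^2$, then $e=(I+M(q))r$, where*
$$M(q)=q^{-1}E_1PE_1^\top+q\,(E_2^\dagger)^\top E_2^\dagger+S.\tag{6}$$

*Proof:* See Appendix A. ∎

From now on $e^k=a^k-a^\star$. By part i), any bound on $\|e^k\|$ also bounds the error in $x^{k+1}$.

### A. Convergence for a given scaling

**Proposition 1.** *Let $W$ be admissible and $\alpha\in(0,2)$. For every $f\in\mathcal F(Q,\kappa)$,*
$$\|e^{k+1}\|^2\le\Big(1-\frac1\tau\Big)\|e^k\|^2,\qquad \tau=\frac{\beta\omega}{2\alpha}+\frac{\beta_3}{\alpha(2-\alpha)}.$$
*In particular, $T(W,\alpha)\le2\tau$.*

*Proof:* See Appendix B. ∎

The next result shows that a scaling which solves the quadratic model in finitely many steps is automatically robust.

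**Proposition 2.** *Let $W$ be admissible, and let $\Phi_0$ be the linear map $\Phi$ obtained for $f(x)=\frac12x^\top Qx$. Suppose that $\Phi_0^{\,m}=0$. Then, with $\alpha=2$,*
$$\|e^{k+m}\|\le\phi_\kappa\|e^k\|\qquad\text{for all } f\in\mathcal F(Q,\kappa)\text{ and all }k.$$

*Proof:* See Appendix C. ∎

### B. Optimal constraint scaling

Write $C=[E\ \ F]$. Upper bounds on the numbers (4) are linear matrix inequalities in $W$:
$$\beta_1\le t\iff P^\top E^\top WEP\preceq t\,P^\top QP,\tag{7}$$
$$\beta_2\le t\iff t\,C^\top WC\succeq\operatorname{diag}(\bar P^\top Q\bar P,\,0),\tag{8}$$
$$\beta_3\le t\iff t\,C^\top WC\succeq\operatorname{diag}(\bar P^\top E^\top WE\bar P,\,0).\tag{9}$$
Inequality (8) also implies that $W$ is admissible. Let $\sigma^2$ be the optimal value of the convex program
$$\text{minimize } t\quad\text{subject to}\quad W\in\mathcal A,\quad \beta_1(W)\le t,\quad\beta_2(W)\le1.\tag{10}$$
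This is a semidefinite program when $\mathcal A$ is given by a sparsity pattern. By homogeneity, $\sigma^2=\inf\beta_1\beta_2$.

**Theorem 1.** *For all $E$, $F$, $Q$ and $\mathcal A$,*
$$\lim_{\kappa\to\infty}\frac{T^\star(\kappa)}{\sqrt\kappa}=\frac\sigma2 .$$
*If $(W,t)$ is feasible in (10) and $t>0$, then the scaling $W/\sqrt t$ with $\alpha=2-\kappa^{-1/4}$ has convergence time at most $\frac12\sqrt{t\kappa}+O(\kappa^{1/4})$.*

*Proof:* See Appendix D. ∎

The lower bound allows the scaling to vary arbitrarily with $\kappa$. It uses only the functions $\frac q2x^\top Qx$, so it also holds for separable costs and for quadratic costs.

For finite $\kappa$ we measure speed by the number of iterations needed to halve $\|e\|$ in the worst case. Call a scheme *averaged* if $a^{k+1}$ is a convex combination of $a^0,\dots,a^k,\Phi(a^0),\dots,\Phi(a^k)$. This includes ADMM with any sequence of relaxation parameters in $(0,2]$. It also includes *anchored ADMM*,
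$$a^{k+1}=\tfrac1{k+2}\,a^0+\tfrac{k+1}{k+2}\,\Phi(a^k),$$
which is Halpern's iteration and has the same communication cost [23], [24].

**Theorem 2.** *Let $\kappa\ge1$, let $W$ be admissible, and put*
$$\Theta(W)=\max\{\sqrt\kappa\,\beta_1,\ \sqrt\kappa\,\beta_2,\ \sqrt{\beta_3}\}.$$
*Every averaged scheme needs at least $\Theta/4$ iterations to halve $\|e\|$ in the worst case. Anchored ADMM needs at most $8\Theta$.*

*Proof:* See Appendix E. ∎

By (7)–(9), $\Theta$ is quasi-convex and can be minimized over $\mathcal A$ by bisection. Anchored ADMM with a minimizing scaling, restarted every $\lfloor8\Theta\rfloor$ iterations, is thus within a factor $32$ of every averaged scheme with every scaling. Here each scaling is judged in its own norm $\|e\|$.

## IV. ADMM for distributed quadratic programming

### A. Finite termination

We first treat a class that allows both shared and private variables. Let the graph be a rooted tree, and write $i'$ for the parent of $i$. Neighbors are coupled by
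$$E_{ij}x_i=z_{\{i,j\}}=E_{ji}x_j ,$$
where each $E_{ii'}$ has full row rank. Starting from the leaves, define
$$H_i=Q_i+\sum_{j:\,j'=i}E_{ij}^\top W_jE_{ij},\qquad W_i=\big(E_{ii'}H_i^{-1}E_{ii'}^\top\big)^{-1}.\tag{11}$$
Both constraints on the edge $\{i,i'\}$ receive the weight $W_i$. For an optimal control problem split along the time axis, (11) is the Riccati recursion.

**Theorem 3.** *Let the tree have depth $h$, and run (3) with the weights (11) and $\alpha=2$. For all $f_i\in\mathcal F(Q_i,\kappa)$, all initial points and all $k$,*
$$\|e^{k+2h}\|\le\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\,\|e^k\| .$$

*Proof:* See Appendix F. ∎

For the agreement problem on a general graph, take a breadth-first spanning tree from a central node and switch off the other edges. Then $E_{ij}=I$, and (11) becomes
$$W_{(i,i')}=W_{(i',i)}=\sum_{j\text{ in the subtree of }i}Q_j .\tag{12}$$

**Corollary 1.** *On every connected graph, the edge-variable formulation with the weights (12) and $\alpha=2$ has $\phi\le\phi_\kappa^{1/(2h)}$. If the $f_i$ are quadratic with Hessians $Q_i$, then every $x_i^k$ equals the solution for $k\ge2h+1$. Hence the optimal convergence factor for distributed quadratic programming is zero.*

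*Proof:* Apply Theorem 3. For $\kappa=1$ it gives $e^{2h}=0$. ∎

The solution depends on every agent's linear term, so no method can terminate with fewer than $\Delta\ge h$ exchanges. The weights (12) cost one pass of matrices up the tree. They can then be reused while the linear terms change or the curvature drifts.

### B. Optimal edge weights for ill-conditioned costs

Suppose now that all $f_i$ are $\mu$-strongly convex and $L$-smooth, and let $\kappa=L/\mu$. Define
$$v=\min\Big\{\frac1N\sum_{e\in\mathcal E}w_e:\ w\ge0,\ \lambda_2(\mathcal L_w)\ge1\Big\},\tag{13}$$
and let $w^\star$ be a minimizer. Semidefinite duality [17], [18] gives
$$v=\max\Big\{\frac1N\sum_i\|y_i\|^2:\ y_i\in\mathbf R^N,\ \sum_iy_i=0,\ \|y_i-y_j\|\le1\ \text{ for }\{i,j\}\in\mathcal E\Big\}.\tag{14}$$
By (14), $v\le h^2$. By (13), $v\le\chi/2$ whenever $\chi=\lambda_{\max}(\mathcal L_w)/\lambda_2(\mathcal L_w)$ for some $w\ge0$.

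**Theorem 4.** *The following hold for every connected graph.*

*i) With edge variables, the optimum over all directed, matrix-valued weights satisfies $T^\star(\kappa)\sim\sqrt{\kappa v}$ as $\kappa\to\infty$. It is attained asymptotically by*
$$W_{(i,j)}=\sqrt{\mu L/v}\;w^\star_{\{i,j\}}I,\qquad\alpha=2-\kappa^{-1/4}.$$

*ii) For every $\kappa\ge1$, there are scalar edge weights for which ADMM with $\alpha=1$ has $T\le10\sqrt{\kappa v}+56h^2$. With the same weights, anchored ADMM halves the error in $O(\sqrt{\kappa v}+h)$ iterations.*

*iii) With node variables, $T^\star(\kappa)\ge(\frac12-o(1))\sqrt{\kappa v}$. Counted in exchanges, node variables are therefore asymptotically no faster than edge variables.*

*Proof:* See Appendix G. ∎

### C. Comparison with other methods

We use the model of [13], [20], with decision vectors in $\ell_2$. In a *linear-span method*, each agent starts with the zero vector. Between exchanges it may form any number of linear combinations, and may evaluate the gradient of $f_i$, the gradient of its conjugate, or its proximal maps. In an exchange it may pass any of its vectors to its neighbors. Factors and times are counted per exchange.

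ADMM with scalar weights, started at zero, is such a method. Our upper bounds for scalar weights do not depend on $n_x$, and their proofs apply unchanged in $\ell_2$.

Let $s$ be the *spread constant* [25]. It is the largest variance, under the uniform distribution on $\mathcal V$, of a real function $\theta$ with $|\theta_i-\theta_j|\le1$ on all edges.

**Theorem 5.** *Let $\kappa>1$.*

*i) For every $\delta>0$, there are models $Q_i=q_iI$ and quadratic $f_i\in\mathcal F(Q_i,\kappa)$ on which every linear-span method has convergence factor at least $\phi_\kappa^{1/\Delta}-\delta$.*

*ii) There are $\mu$-strongly convex, $L$-smooth quadratics on which every linear-span method has convergence time at least $(\sqrt\kappa-1/\sqrt\kappa)\sqrt s$.*

*iii) For every connected graph, $s\le v\le8s\ln N$. For grids of any dimension, including paths and hypercubes, $s=v$.*

*Proof:* See Appendix H. ∎

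By part i), when $\Delta=2h$ no linear-span method has a better guarantee than Corollary 1 uniformly over the models $Q_i$. On other graphs the exponent can be improved by at most a factor of two. By parts ii) and iii), as $\kappa\to\infty$ the weights of Theorem 4 are optimal among all linear-span methods up to a factor $\sqrt{8\ln N}$, and exactly optimal on grids.

## V. Examples

### A. Distributed quadratic programming

Consider three agents on a line, with $f_i(x)=\frac12x^\top Q_ix+b_i^\top x$. The parameters computed for such a network in [3], $\rho=1$ and $\alpha=1.33$, correspond to the factor $1/3$.

Rule (12) instead puts the weights $Q_1$ and $Q_3$ on the two edges. In the first iteration, each outer agent sends its own minimizer $-Q_i^{-1}b_i$, whatever the initial point. In the second, the middle agent computes
$$-(Q_1+Q_2+Q_3)^{-1}(b_1+b_2+b_3),$$
which is the solution. In the third, the outer agents obtain it as well.

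The analysis of [3] does not reveal this for two reasons. The weights violate the degree condition. Moreover, the two-step recursion studied there has an eigenvalue $-1$ for $\alpha=2$ on a tree, which the ADMM iterates do not excite.

### B. Networks with bottlenecks

On a star with $Q_i=I$, the degree condition reads $D=\rho I$, so $\beta_1=\rho$. Fix a unit vector $u$. Some leaf $j$ has $u^\top W_{(\mathrm{hub},j)}u\le\rho/(N-1)$. Testing (4) with the centered indicator of $j$, multiplied by $u$, gives $\beta_1\beta_2\ge(N-1)^2/N$. Without the condition, $\sigma^2=4v\le4$. By Theorem 1, the condition costs a factor of order $\sqrt N$ for ill-conditioned problems.

Next, take a hub with $N-\ell-1$ leaves and a path of $\ell=\lfloor N^{1/3}\rfloor$ further nodes. The mean squared distance to the hub is at most $2$, so $v\le2$. On the other hand, $\Delta=\ell+1$. Comparing the degree of the hub with its lightest leaf edge shows that $\chi\ge(N-\ell-1)/2$ for all weights.

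The two guarantees of [13] are therefore of order $N^{1/3}\sqrt\kappa$ and $\sqrt{N\kappa}$ on this graph. Theorem 4 gives $O(\sqrt\kappa+N^{2/3})$ for ordinary ADMM and $O(\sqrt\kappa+N^{1/3})$ with anchoring.

## VI. Conclusions and future work

The scaling problem for distributed quadratic programming has optimal factor zero on every connected graph. For uncertain curvature, we found its asymptotically exact solution under arbitrary linear constraints and identified the graph parameter that governs it.

We have not determined the exact optimal factor for a general graph and a finite $\kappa>1$. We also do not know whether the factor $\sqrt{\ln N}$ is necessary, or how well the weights (13) can be approximated from local information.

## Appendix

In Appendices A–E we take $Q=I$.

### A. Proof of Lemma 1

The last two updates in (3) give
$$-\bar Fz^{k+1}=\Pi(\gamma^{k+1}+u^k),\qquad u^{k+1}=(I-\Pi)(\gamma^{k+1}+u^k).$$
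Hence $a^{k+1}=J(\gamma^{k+1}+u^k)$. Substituting $-\bar Fz^k=\Pi a^k$ and $u^k=-(I-\Pi)a^k$ yields (5).

Since $J$ is orthogonal, any vectors $e,\xi,g$ with $\bar E^\top(e-\bar E\xi)=g$ satisfy
$$\|J(2\bar E\xi-e)\|^2=\|e\|^2-4\langle\xi,g\rangle.\tag{15}$$
The optimality condition for $x(a)$ is $\nabla f(x(a))=\bar E^\top(a-\bar Ex(a))$. So (15) applies to the differences between any two points, and $\Phi$ is nonexpansive.

By admissibility, $\mathcal X$ is the null space of $E_2$. Thus $\nabla f(x^\star)=E_2^\top y^\star$ for some $y^\star\in\mathcal R(E_2)$. Let $a^\perp$ be the component of $a^0$ orthogonal to $\mathcal Y$. Direct substitution shows that $a^\star=\bar Ex^\star+y^\star+a^\perp$ satisfies $x(a^\star)=x^\star$ and $\Phi(a^\star)=a^\star$.

Now let $y=e-\bar E\xi\in\mathcal Y$, so that $\bar E^\top y=g$ and $\Phi(a)-a^\star=J(\bar E\xi-y)$. Then
$$r=\Pi y+E_2\xi,\qquad e-r=E_1\xi+(I-\Pi)y.\tag{16}$$
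This gives $r\in\mathcal Y$ and $\langle e-r,r\rangle=\langle\bar E\xi,y\rangle=\langle\xi,g\rangle$. By (15) and (1), $\|e\|^2\ge4\langle\xi,g\rangle\ge4\|\xi\|^2/\omega$. This proves i).

By (16), $\bar P\xi=E_2^\dagger E_2\xi=E_2^\dagger r$, so $E_1\xi=E_1P\xi+Gr$. Also
$$g=E_1^\top r+E_2^\top(I-\Pi)y,\tag{17}$$
where $(I-\Pi)y\in\mathcal R(E_2)$. Multiplying by $(E_2^\dagger)^\top$ gives $(I-\Pi)y=(E_2^\dagger)^\top g-G^\top r$. Inserting both expressions into (16) proves ii).

Finally, let $g=q\xi$. Multiplying (17) by $P$ gives $P\xi=q^{-1}PE_1^\top r$. Moreover, $(E_2^\dagger)^\top g=q(E_2^\dagger)^\top\bar P\xi=q(E_2^\dagger)^\top E_2^\dagger r$. This proves iii).

### B. Proof of Proposition 1

The last two terms in Lemma 1 ii) are orthogonal. By (1), their sum has squared norm at most $\beta_1\|\xi\|^2+\beta_2\|g\|^2\le\beta\omega\langle\xi,g\rangle$. Therefore
$$\|e\|\le\sqrt{\beta\omega\langle\xi,g\rangle}+\sqrt{\beta_3}\,\|r\|.\tag{18}$$
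The next error is $e-\alpha r$, and Lemma 1 i) gives
$$\|e\|^2-\|e-\alpha r\|^2=2\alpha\langle\xi,g\rangle+\alpha(2-\alpha)\|r\|^2 .$$
By (18) and the Cauchy–Schwarz inequality, $\|e\|^2$ is at most $\tau$ times the right-hand side. Finally, $\phi\le\sqrt{1-1/\tau}\le1-1/(2\tau)$.

### C. Proof of Proposition 2

It suffices to take $k=0$. Let $\xi^j,g^j$ be the vectors of Lemma 1 at $a^j$, and let $d^j=\xi^j-g^j$ be the deviation from the model. The errors satisfy
$$(I+D)\xi^j=\bar E^\top e^j+d^j,\qquad e^{j+1}=J(2\bar E\xi^j-e^j).\tag{19}$$
This is a linear system with input $d^j$ and transition matrix $\Phi_0$.

Let $(\tilde e^j,\tilde\xi^j)$ solve (19) with the same inputs and with $\tilde e^0=0$. Since $\Phi_0^{\,m}=0$, we have $\tilde e^m=e^m$. Applying (15) with $g=\tilde\xi^j-d^j$ gives
$$\|\tilde e^{j+1}\|^2-\|\tilde e^j\|^2=-4\langle\tilde\xi^j,\tilde\xi^j-d^j\rangle\le\|d^j\|^2 .$$
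Hence $\|e^m\|^2\le\sum_{j<m}\|d^j\|^2$.

For the true iterates, (1) and (15) give
$$\|d^j\|^2\le(\omega-2)\langle\xi^j,g^j\rangle=\frac{\omega-2}{4}\big(\|e^j\|^2-\|e^{j+1}\|^2\big).$$
Summing over $j<m$ yields $4\|e^m\|^2\le(\omega-2)(\|e^0\|^2-\|e^m\|^2)$. This is $\|e^m\|\le\phi_\kappa\|e^0\|$.

### D. Proof of Theorem 1

If $(W,t)$ is feasible, then $W/\sqrt t$ has $\beta\le\sqrt t$. Proposition 1 with $\alpha=2-\kappa^{-1/4}$ gives the stated upper bound. Hence $\limsup T^\star/\sqrt\kappa\le\sigma/2$.

For the lower bound, choose for each $\kappa$ admissible parameters whose convergence time $T$ is at most $T^\star(\kappa)+1=O(\sqrt\kappa)$. All constants below are independent of $\kappa$ and of these parameters.

*Step 1: eigenvalues.* Take $f(x)=\frac q2\|x\|^2$ with $\kappa^{-1/2}\le q\le\kappa^{1/2}$. By Lemma 1 iii), the iteration on $\mathcal Y$ is
$$e^{k+1}=\big(I-\alpha(I+M(q))^{-1}\big)e^k .$$
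The matrix $M(q)$ has size at most $p$, its range lies in $\mathcal Y$, and its symmetric part is positive semidefinite. Its eigenvalues therefore have nonnegative real parts.

Let $M(q)r=\nu r$ with $\nu\ne0$ and $r\ne0$, and put $e=(1+\nu)r$. The corresponding $\xi$ is nonzero. Otherwise (16) would give $(I-\Pi)r=0$ and $\nu\Pi r=0$. The mode is thus visible in the $x$-iterates. Starting from the real or the imaginary part of $e$ shows that $|1-\alpha/(1+\nu)|\le\phi$.

The triangle inequality now gives $|1+\nu|\le\alpha T$. Squaring instead gives
$$\frac1T\le1-\phi^2\le2\alpha\operatorname{Re}\frac1{1+\nu}.$$
Since $\alpha\le2$, every eigenvalue of $M(q)$, including zero, satisfies
$$|\nu|\le2T,\qquad(\operatorname{Im}\nu)^2\le4(1+\operatorname{Re}\nu)\,T.\tag{20}$$

*Step 2: the symmetric part is bounded.* By (6) and (20),
$$\max\{\beta_1/q,\ q\beta_2\}\le\operatorname{tr}M(q)\le2pT .$$
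Taking $q=\kappa^{\mp1/2}$ shows that $\beta_1,\beta_2=O(1)$.

*Step 3: the skew part is small.* Write $M(1)=H+S$ with $H$ symmetric. By Step 2, $\|H\|=O(1)$, so the eigenvalues of $M(1)$ have real parts $O(1)$. In terms of Frobenius norms,
$$\|H\|_F^2-\|S\|_F^2=\operatorname{tr}M(1)^2=\sum_\nu\big((\operatorname{Re}\nu)^2-(\operatorname{Im}\nu)^2\big).$$
The second bound in (20) then gives $\|S\|_F^2=O(T)=O(\sqrt\kappa)$.

*Step 4: conclusion.* By Steps 2 and 3,
$$\kappa^{-1/2}M(\kappa^{-1/2})=E_1PE_1^\top+o(1),\qquad \kappa^{-1/2}M(\kappa^{1/2})=(E_2^\dagger)^\top E_2^\dagger+o(1).$$
The leading terms are bounded, with spectral radii $\beta_1$ and $\beta_2$. The spectral radius is uniformly continuous on bounded sets of matrices of size at most $p$. So (20) yields
$$\frac{2T}{\sqrt\kappa}\ge\max\{\beta_1,\beta_2\}-o(1)\ge\sigma-o(1).$$

### E. Proof of Theorem 2

*Upper bound.* Lemma 1 i) gives $\langle\xi,g\rangle\le\|e\|\|r\|$. Inserting this into (18) and using the inequality of arithmetic and geometric means gives
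$$\|e\|\le(\beta\omega+2\sqrt{\beta_3})\|r\|\le4\Theta\|r\| .$$
For a nonexpansive map, Halpern's iteration satisfies $\|a^k-\Phi(a^k)\|\le2\|a^0-a^\star\|/(k+1)$ [23]. The iterates stay in $a^\star+\mathcal Y$, so $\|e^k\|\le4\Theta\|e^0\|/(k+1)$. This is at most $\|e^0\|/2$ for $k=\lfloor8\Theta\rfloor$.

*Lower bound.* The symmetric part of $M(q)$ has norm $\max\{\beta_1/q,q\beta_2\}$. For $r\in\mathcal R(E_2)$, the two orthogonal components of $(I+M(q))r$ give
$$\|(I+M(q))r\|^2\ge\|r\|^2+\|Gr\|^2 .$$
Hence, for one of $q=\kappa^{\pm1/2}$, there is an initial point with $\|e^0\|\ge\Theta\|r^0\|>0$.

Nonexpansiveness gives $\|\Phi(a)-a^0\|\le\|a-a^0\|+2\|r^0\|$. By induction, every averaged scheme has $\|a^k-a^0\|\le2k\|r^0\|$. So $\|e^k\|\ge(1-2k/\Theta)\|e^0\|$, and halving requires $k\ge\Theta/4$.

### F. Proof of Theorem 3

By Proposition 2, it suffices to show that $\Phi_0^{2h}=0$. The two constraints on an edge have the same weight $W_{\{i,j\}}$, so $J$ swaps the two corresponding blocks of $a$. Write the block of agent $i$ on the edge $\{i,j\}$ as $W_{\{i,j\}}^{1/2}c_{ij}$. Thus $c_{ij}$ is the message that $i$ has received from $j$. One application of $\Phi_0$ is
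$$x_i=\Big(Q_i+\sum_{j\in\mathcal N_i}E_{ij}^\top W_{\{i,j\}}E_{ij}\Big)^{-1}\sum_{j\in\mathcal N_i}E_{ij}^\top W_{\{i,j\}}c_{ij},\qquad c_{ji}^+=2E_{ij}x_i-c_{ij}.$$

Let $i$ be a node other than the root, and write $B=E_{ii'}$. The inverted matrix is $H_i+B^\top W_iB$. By (11),
$$(H_i+B^\top W_iB)H_i^{-1}B^\top=2B^\top .$$
The coefficient of $c_{ii'}$ in $c^+_{i'i}$ is therefore
$$2B(H_i+B^\top W_iB)^{-1}B^\top W_i-I=BH_i^{-1}B^\top W_i-I=0 .$$

So the message that $i$ sends to its parent depends only on the messages from its children. By induction from the leaves, all upward messages vanish from step $h$ on. A downward message depends only on upward messages and on the downward message one level higher. Hence the messages into depth $j$ vanish from step $h+j$ on, and all messages vanish at step $2h$.

### G. Proof of Theorem 4

Rescale the costs so that $\mu L=1$ and $Q=I$.

*Part i).* Fix a unit vector $u\in\mathbf R^{n_x}$. Put $w_{ij}=u^\top W_{(i,j)}u$ and $w_{\{i,j\}}=(w_{ij}+w_{ji})/2$. The test vector $x_i=u$ gives $\beta_1\ge\frac2N\sum_ew_e$.

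For $x_i=t_iu$ with $\sum_i t_i=0$, the choice $z_{\{i,j\}}=(x_i+x_j)/2$ gives $x^\top Kx\le\frac12t^\top\mathcal L_wt$. Thus $\beta_2\ge2/\lambda_2(\mathcal L_w)$, and $\beta_1\beta_2\ge4v$.

Both bounds are equalities when $W_{(i,j)}=w_{\{i,j\}}I$. So $\sigma=2\sqrt v$, and the weights $w^\star/\sqrt v$ have $\beta_1=\beta_2=2\sqrt v$. Theorem 1 and Proposition 1 complete the proof.

*Part ii).* Take a breadth-first tree of depth $h$ with root $o$, and let $\mathcal V_e$ be the set of nodes below the tree edge $e$. For a vector $x$, write $\nabla_ex$ for its difference across $e$. For nonnegative node masses $\nu_i$, the Cauchy–Schwarz inequality along root paths gives
$$\sum_i\nu_i\|x_i-x_o\|^2\le h\sum_{e}\nu(\mathcal V_e)\|\nabla_ex\|^2,\tag{21}$$
where the sum is over tree edges.

Let $d_i^\star$ be the weighted degrees of $w^\star$, and put $m_i=d_i^\star+2v$, so that $\sum_im_i=4Nv$. Set $w'_e=m(\mathcal V_e)/h$ on tree edges and $w'_e=0$ on the others, and let $w=w^\star+w'$.

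Each node lies below at most $h$ tree edges. Hence $\sum_ew_e\le5Nv$, and the weighted degrees $d'_i$ of $w'$ satisfy $d'(\mathcal V_e)\le2m(\mathcal V_e)$. Since $\lambda_2(\mathcal L_w)\ge1$, we get $\beta_1\beta_2\le20v$.

Let $\sum_ix_i=0$ and $V=\sum_ew'_e\|\nabla_ex\|^2$, so that $V\le2x^\top Kx$. We have $N\|x_o\|^2\le\sum_i\|x_i-x_o\|^2$, and the total weighted degree is at most $10Nv$. Using (21) with $\nu=d'$ and with $\nu=m$,
$$\begin{aligned}
x^\top Dx&\le2\sum_i(d_i^\star+d_i')\|x_i-x_o\|^2+20Nv\|x_o\|^2\\
&\le\sum_i(2d_i'+10m_i)\|x_i-x_o\|^2\le14h^2V .
\end{aligned}$$
Thus $\beta_3\le28h^2$. Now multiply $w$ by the constant that makes $\beta_1=\beta_2\le\sqrt{20v}$. Proposition 1 with $\alpha=1$ and $\omega\le2\sqrt\kappa$ gives the bound on $T$. Theorem 2 gives the bound for anchored ADMM.

*Part iii).* Define $w_{ij}$ as in part i), but put $w_{\{i,j\}}=w_{ij}+w_{ji}$. Then $\beta_1\ge\frac1N\sum_ew_e$. The choice $z_j=x_j$ gives $x^\top Kx\le t^\top\mathcal L_wt$ for $x_i=t_iu$. So $\sigma^2\ge v$, and Theorem 1 applies.

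### H. Proof of Theorem 5

*The hard instance.* Let $q_i>0$, $\pi_i=q_i/\sum_jq_j$ and $\omega'=\sqrt\kappa-1/\sqrt\kappa$. Let $\theta$ be a nonconstant integer-valued function with $|\theta_i-\theta_j|\le1$ on edges and $\theta_o=0$ at some node $o$. On pairs $(\zeta,\eta)\in\ell_2(\mathbf Z)^2$, define
$$f_i(\zeta,\eta)=\frac{q_i}4\Big(\omega\|\zeta\|^2+\omega\|\eta\|^2-2\omega'\sum_t\zeta_t\,\eta_{t+2\theta_i}\Big),$$
and add the term $-\zeta_0$ to $f_o$. The Hessian of $f_i$ has eigenvalues $q_i\kappa^{\pm1/2}$, so $f_i\in\mathcal F(q_iI,\kappa)$.

Let $\mathcal U_i^k$ be the subspace spanned by the coordinates $\zeta_t$ with $t\le k-\theta_i$ and $\eta_t$ with $t\le k+\theta_i$. It is invariant under the Hessian of $f_i$ and its resolvents, and $\mathcal U_o^0$ contains the linear term. Also $\mathcal U_j^k\subseteq\mathcal U_i^{k+1}$ for neighbors $i,j$. By induction, all vectors held by agent $i$ after $k$ exchanges lie in $\mathcal U_i^k$. Its error is then at least $|\zeta^\star_{k+1-\theta_i}|$.

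Eliminating $\eta$ from the optimality conditions gives
$$\omega^2\zeta^\star_t-\omega'^2\sum_{i,j}\pi_i\pi_j\,\zeta^\star_{t+2\theta_i-2\theta_j}=c\,\delta_{t0},\qquad c\ne0.\tag{22}$$
Let $\epsilon>0$ be the unique solution of
$$\sum_{i,j}\pi_i\pi_j\cosh\big(2\epsilon(\theta_i-\theta_j)\big)=\frac{\omega^2}{\omega'^2}=1+\frac4{\omega'^2}.\tag{23}$$
Suppose that $\limsup_{t\to+\infty}|\zeta_t^\star|^{1/t}<e^{-\epsilon}$. Then $\sum_{t\in\mathbf Z}\zeta_t^\star e^{\epsilon t}$ converges absolutely. Multiplying (22) by $e^{\epsilon t}$, summing over $t$ and using (23) gives $0=c$, a contradiction. So every linear-span method has convergence factor at least $e^{-\epsilon}$ on this instance.

*Part i).* Let $\theta$ be the distance from one end of a diameter, and let $\pi$ tend to the distribution with mass $1/2$ at each end. In the limit, (23) becomes $\cosh(\epsilon\Delta)=\omega/\omega'$. Its solution is $e^{-\epsilon}=\phi_\kappa^{1/\Delta}$.

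*Part ii).* Take $q_i=\sqrt{\mu L}$, so that $\pi$ is uniform. The variance is a convex function of $\theta$, so its maximum $s$ is attained at a vertex of the polytope $\{\theta_o=0,\ |\theta_i-\theta_j|\le1\text{ on edges}\}$. At a vertex the tight edges connect all nodes to $o$, so $\theta$ is integer-valued.

For this $\theta$, the bound $\cosh t\ge1+t^2/2$ and (23) give $4\epsilon^2s\le4/\omega'^2$. The convergence time is therefore at least $1/(1-e^{-\epsilon})\ge1/\epsilon\ge\omega'\sqrt s$.

*Part iii).* The inequality $s\le v$ follows from (14). For the converse, let $y_i$ be optimal in (14), let $Z$ be a standard Gaussian vector, and put $\theta_i=\langle Z,y_i\rangle$. The expected variance of $\theta$ is $v$. By the definition of $s$, the variance is always at most $s\max_e(\nabla_e\theta)^2$.

Each $\nabla_e\theta$ is a centered Gaussian of variance at most one, so $\mathbf E\exp((\nabla_e\theta)^2/4)\le\sqrt2$. Jensen's inequality gives
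$$\mathbf E\max_e(\nabla_e\theta)^2\le4\ln(\sqrt2\,|\mathcal E|)\le8\ln N .$$
Hence $v\le8s\ln N$.

On a path, (14) gives $v\le\frac1{2N^2}\sum_{i,j}(i-j)^2$, which is the variance of $\theta_i=i$. So $s=v$. For a Cartesian product of two graphs, adding optimal functions $\theta$ shows that $s$ is at least the sum of the two spread constants. Copying optimal weights onto all parallel edges produces a Kronecker sum of Laplacians, which is feasible in (13). So $v$ is at most the sum of the two values. Therefore $s=v$ on every product of paths.
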